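\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\be{\mathbf{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Recovering the noise of the \\ Parabolic Anderson Model from \\ its Green's function at a single time}
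\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that one realization of the time-one Green's function of the Parabolic Anderson Model determines the realization of the homogeneous Gaussian noise on the whole strip $[0,1]\times\mathbb{R}^d$, at every non-zero noise strength. In dimension $d\geq2$, this holds for non-negative covariances under Dalang's condition, for noise which is white or correlated in time, provided that the spectral measure charges no line. It even suffices to observe the Green's function, with errors, on an arbitrarily coarse lattice, and there is an analogous result at zero temperature. In dimension $d=1$, where the data and the unknown depend on the same number of variables, we prove the result for noise which is white in time and has, for instance, a Lipschitz covariance with polynomial decay. No smallness and no exact solvability of the random model is used.
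\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 35R30, 60H07, 82B44.

\vspace{1mm}

\noindent {\em Keywords:} Parabolic Anderson Model, initial-to-final inverse problem, Wiener chaos expansion, non-intersecting Brownian motions, directed polymers.

\section{Introduction}

This article concerns an inverse problem for the equation
\begin{equation}
\label{E:heat}
\frac{\partial u}{\partial t}(t,y)=\frac12\Delta u(t,y)+\lambda u(t,y)\dot W(t,y),\qquad 0<t\leq1,\ y\in\R^d .
\end{equation}
Here $\lambda\neq0$, the product is taken in the Skorohod sense, and $\dot W$ is a centered Gaussian noise with
\[
\E\big[\dot W(t,x)\dot W(s,y)\big]=\gamma(t-s)f(x-y),\qquad f(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(\ud\xi),
\]
in the sense of distributions, where $\mu\neq0$ is a symmetric tempered measure. Either $\gamma=\delta_0$ (the noise is {\em white in time}), or $\gamma$ is a non-negative, non-negative definite, locally integrable function. We always assume that either $\mu$ is finite, or $f$ is a non-negative locally integrable function and Dalang's condition holds:
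\begin{equation}
\label{E:Dalang}
\int_{\R^d}\frac{\mu(\ud\xi)}{1+|\xi|^2}<\infty .
\end{equation}

Let $Z(x,y)$ be the value $u(1,y)$ of the solution started from $u(0,\cdot)=\delta_x$. This is the kernel of the map $u(0,\cdot)\mapsto u(1,\cdot)$. It is also the point-to-point partition function of a directed polymer in the environment $\dot W$. We ask whether one realization of $Z$ determines the realization of the noise on $[0,1]\times\R^d$.

The question is the stochastic form of the {\em initial-to-final inverse problem}, which Caro and Ruiz \cite{CR} formulated for the Schr\"odinger equation. For the heat equation, Alberola, Aroua and Caro \cite{AAC} recently proved that the initial-to-final map determines a time-dependent potential, if $d\geq2$ and the potential is bounded and decays super-exponentially. A homogeneous noise does not decay, and in general it is not a function. Moreover, the method of \cite{CR,AAC} relies on solutions which travel so fast that the potential becomes a small perturbation. A noise which is white in time has the same law in every Galilean frame, so speed does not weaken it. Work on inverse problems with random potentials, such as \cite{CHL}, has a different aim, which is to recover the covariance.

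A question of the same kind arises in the theory of random growth, where recovering the environment from passage times means inverting the Robinson--Schensted--Knuth (RSK) correspondence. Dauvergne and Vir\'ag \cite{DV} proved that the Airy line ensemble determines the directed landscape on a strip, as conjectured in \cite{DZ}. For \eqref{E:heat} with space-time white noise in $d=1$, the analogue of the RSK map was constructed by O'Connell and Warren \cite{OW}. These works deal with exactly solvable models in one space dimension. We know of no earlier recovery result for \eqref{E:heat} with spatially correlated noise, in any dimension.

Our goal is to answer the question affirmatively, in all dimensions. The strategy is to extract the first Wiener chaos from the data by Fourier analysis with respect to translations and shears. When $d\geq2$, the frequencies of the first chaos lie on a cone of dimension $d+1$ in $\R^{2d}$, and the higher chaoses give no mass to this cone. A linear filter therefore removes all the nonlinear terms.

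When $d=1$ the cone is open in $\R^2$, and this argument fails. We apply the filter instead to the free energy of $N$ non-intersecting polymers, which is a nonlinear function of $Z$. At a fixed frequency, its leading linear term has amplitude of order $N^{1/4}$, which comes from the edge of the semicircle law. The main work is to show that the remainder has standard deviation $o(N^{1/4})$.

We now state the results. We write $\cF^W$ for the $\sigma$-field generated by the noise on $[0,1]\times\R^d$, and we normalize the Green's function by setting
\[
M(x,v)=(2\pi)^{d/2}e^{|v|^2/2}\,Z(x,x+v).
\]

\begin{theorem}
\label{T:high}
Let $d\geq2$, and suppose that
\begin{equation}
\label{E:lines}
\mu(\ell)=0\quad\mbox{for every affine line $\ell\subset\R^d$.}
\end{equation}
Let $\Lambda=a\Z^d$, where $a>0$ is arbitrary.

\noindent
(a) The variables $Z(x,y)$, $x,y\in\Lambda$, generate $\cF^W$.

\noindent
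(b) Let $(\eta_{x,v})_{x,v\in\Lambda}$ be centered, uncorrelated random variables with bounded variances. Then every Wiener integral of the noise on $[0,1]\times\R^d$ belongs to the closed linear span in $L^2(\Omega)$ of the variables
\[
M(x,v)-1+\eta_{x,v},\qquad x,v\in\Lambda .
\]
\end{theorem}

\begin{theorem}
\label{T:one}
Let $d=1$ and $\gamma=\delta_0$. Suppose that for some $p\in[1,\infty)$ and some $\beta\in(1-\frac1{3p},1]$,
\begin{equation}
\label{E:one}
f\in L^p(\R)\qquad\mbox{and}\qquad\int_\R(1+|\xi|^\beta)\,\mu(\ud\xi)<\infty .
\end{equation}
Then the variables $Z(x,y)$, $x,y\in\R$, generate $\cF^W$.
\end{theorem}

\begin{theorem}
\label{T:zero}
Let $d\geq2$ and $\gamma=\delta_0$. Suppose that $\mu$ is absolutely continuous and $\int(1+|\xi|^2)\mu(\ud\xi)<\infty$. Define the optimal action
\[
A(x,y)=\operatorname*{ess\,sup}_{\omega}\left\{\lambda\int_0^1W(\ud t,\omega(t))-\frac12\int_0^1|\dot\omega(t)|^2\ud t\right\},
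\]
where $\omega$ ranges over the $H^1$ paths with $\omega(0)=x$ and $\omega(1)=y$. Then, for any $a>0$, the variables $A(x,y)$, $x,y\in a\Z^d$, generate $\cF^W$.
\end{theorem}

\begin{remark}\normalfont
(a) Condition \eqref{E:lines} holds if $\mu$ has a density, and so it covers the Riesz kernels $|x|^{-\alpha}$, $0<\alpha<2$. It also holds if $\mu$ is finite and $f$ vanishes at infinity, since the one-dimensional projections of $\mu$ then have no atoms. Condition \eqref{E:one} holds for every Lipschitz covariance in $L^p(\R)$, because $\int|\xi|^\beta\mu(\ud\xi)=c_\beta\int(f(0)-f(x))|x|^{-1-\beta}\ud x$. Thus, in every dimension $d\geq1$, the Green's function determines any noise which is white in time and has a Lipschitz covariance decaying like a negative power of $|x|$.

(b) In the situations above, the time-one Green's function determines the solution at all intermediate times, for every initial condition. The time $1$ can be replaced by any $T>0$ by scaling.

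(c) Some hypothesis on $\mu$ is needed. If $\gamma=\delta_0$ and $\mu(\{0\})>0$, the noise has a spatially constant component. This component is the derivative of a Brownian motion $B$, and $Z$ depends on it only through $B(1)$.

(d) The theorems say that the noise is almost surely a measurable function of the data. They make no claim about arbitrary pairs of deterministic potentials. In dimension $d=1$, our method does not cover unbounded covariances (in particular, space-time white noise), correlations in time, or zero temperature.
\end{remark}

The article is organized as follows. Section \ref{S:back} describes the chaos expansion of $Z$ and the filters that we use. Theorems \ref{T:high}, \ref{T:one} and \ref{T:zero} are proved in Sections \ref{S:high}, \ref{S:one} and \ref{S:zero}. A general variance inequality is placed in the appendix.

All $\sigma$-fields are completed. The symbols $\E$, $\Var$ and $\|\cdot\|_2$ refer to the probability space $(\Omega,\bP)$ of the noise, while $\bE$ denotes an average over auxiliary paths. A complex function is called {\em Hermitian} if changing the sign of all its frequency variables conjugates it. Constants $C,c>0$ may change from line to line.

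\section{Background}
\label{S:back}

This section fixes the notation for the noise and recalls the chaos expansion of the Green's function. For Wiener chaos in general, see \cite{Janson}.

We describe test functions by their spatial Fourier transforms. Let $\cH_0$ be the real Hilbert space of Hermitian functions in $L^2([0,1]\times\R^d,\ud t\,\mu(\ud\xi))$. Let $\cH$ be the Hilbert space obtained from $\cH_0$ by completion with respect to
\[
\langle g,h\rangle_\cH=\int_{\R^d}\int_0^1\int_0^1\gamma(t-s)g(t,\xi)\overline{h(s,\xi)}\,\ud t\,\ud s\,\mu(\ud\xi).
\]
The noise is an isonormal Gaussian process $\{W(h);h\in\cH\}$, and $\cF^W$ is generated by these variables. Put $\Gamma=\int_{-1}^1\gamma(t)\ud t$, with $\Gamma=1$ if $\gamma=\delta_0$. Young's inequality gives $\|h\|_\cH^2\leq\Gamma\|h\|_{\cH_0}^2$.

Let $\pi_n$ be the measure $\ud t_1\cdots\ud t_n\,\mu(\ud\xi_1)\cdots\mu(\ud\xi_n)$ on
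\[
T_n=\{0<t_1<\dots<t_n<1\}\times\R^{nd},
\]
and let $I_n$ be the multiple Wiener integral of order $n$. Taking tensor powers in the last inequality, we get, for Hermitian $h\in L^2(T_n,\pi_n)$,
\begin{equation}
\label{E:iso}
\|I_n(h)\|_2^2\leq\Gamma^n\|h\|_{L^2(\pi_n)}^2 .
\end{equation}
This comparison with white noise in time is used in \cite{HHNT,BC}. If $\gamma=\delta_0$, then \eqref{E:iso} is an equality, and every centered element of $L^2(\cF^W)$ has a unique expansion $\sum_{n\geq1}I_n(h_n)$ with kernels of this type.

Define $\Theta_n:T_n\to\R^{2d}$ and the characters $e_{x,v}$ of $\R^{2d}$ by
\[
\Theta_n=\Big(\sum_{j=1}^n\xi_j,\ \sum_{j=1}^nt_j\xi_j\Big),\qquad e_{x,v}(\xi,\xi')=e^{-i(x\cdot\xi+v\cdot\xi')}.
\]
The Skorohod solution of \eqref{E:heat} is the sum of its chaos series \cite{HN}. For Dirac initial data, the kernels were computed and estimated by Balan and Chen.

\begin{proposition}[see Lemma 2.5 and Section 3 of \cite{BC}]
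\label{P:BC}
With $t_{n+1}=1$, let
\[
g_n=\prod_{k=1}^n\exp\Big(-\frac{t_{k+1}-t_k}{2t_kt_{k+1}}\Big|\sum_{j=1}^kt_j\xi_j\Big|^2\Big).
\]
Then $\sum_nK^n\|g_n\|_{L^2(\pi_n)}^2<\infty$ for every $K>0$, and
\begin{equation}
\label{E:chaos}
M(x,v)=1+\sum_{n\geq1}\lambda^nI_n\big(e_{x,v}(\Theta_n)\,g_n\big).
\end{equation}
\end{proposition}

\begin{proof}
We recall the argument, since our hypotheses differ slightly from those of \cite{BC}. The $n$-th kernel of $Z(x,x+v)$ is $\lambda^n$ times a product of heat kernels. After division by $(2\pi)^{-d/2}e^{-|v|^2/2}$, this product is the joint density at times $t_1,\dots,t_n$ of a Brownian bridge from $x$ to $x+v$. Its Fourier transform is $e_{x,v}(\Theta_n)g_n$.

If $\mu$ is finite, then $\|g_n\|^2\leq f(0)^n/n!$. Otherwise, let $k(t)=\int e^{-t|\xi|^2}\mu(\ud\xi)$. Since $f\geq0$, Parseval's formula gives $\int e^{-t|\xi+\xi'|^2}\mu(\ud\xi)\leq k(t)$ for all $\xi'$. Integrating in $\xi_n,\dots,\xi_1$, we find
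\[
\|g_n\|^2\leq\int_{0<t_1<\dots<t_n<1}\prod_{j=1}^nk\Big(\frac{t_j(t_{j+1}-t_j)}{t_{j+1}}\Big)\ud t_1\cdots\ud t_n .
\]
For $b>0$, the symmetry $s\mapsto t-s$ and the monotonicity of $k$ yield
\[
\int_0^tk\Big(\frac{s(t-s)}t\Big)e^{bs}\ud s\leq2\int_{t/2}^tk\Big(\frac{t-s}2\Big)e^{bs}\ud s\leq c(b)e^{bt},\qquad c(b)=\int\frac{2\mu(\ud\xi)}{b+|\xi|^2/2}.
\]
Hence $\|g_n\|^2\leq e^bc(b)^n$, and $c(b)\to0$ as $b\to\infty$ by \eqref{E:Dalang}.
\end{proof}

\begin{definition}\normalfont
A series $F=\sum_{n\geq1}I_n(h_n)$ with Hermitian kernels is {\em admissible} if $\sum_n\Gamma^n\|h_n\|^2_{L^2(\pi_n)}<\infty$. We associate with it the finite symmetric measure
\[
\sigma_F(B)=\sum_{n\geq1}\Gamma^n\int_{\{\Theta_n\in B\}}|h_n|^2\ud\pi_n,\qquad B\subset\R^{2d}.
\]
For a bounded Hermitian Borel function $m$ on $\R^{2d}$, we put
\[
F[m]=\sum_{n\geq1}I_n\big(m(\Theta_n)h_n\big),\qquad F_{x,v}=F[e_{x,v}].
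\]
\end{definition}

For example, $F=M(0,0)-1$ is admissible, and $F_{x,v}=M(x,v)-1$.

\begin{lemma}
\label{L:filter}
We have $\|F[m]\|_2^2\leq\int|m|^2\ud\sigma_F$, and $F[m]$ lies in the closed linear span of $\{F_{x,v};x,v\in\R^d\}$. If $\gamma=\delta_0$, then $\|F[m]\|_2\leq\|m\|_\infty\|F\|_2$.
\end{lemma}

\begin{proof}
The two bounds follow from \eqref{E:iso} and its equality case. By the uniqueness theorem for Fourier transforms, the linear combinations of the $e_{x,v}$ are dense in $L^2(\sigma_F)$. As $\sigma_F$ is symmetric and $m$ is Hermitian, replacing the coefficients of such a combination by their real parts does not increase its distance to $m$. The first bound now gives the statement about the span.
\end{proof}

We record two more facts for the case $\gamma=\delta_0$. First, multiplication by $e^{-i\xi\cdot(x+tv)}$ is an orthogonal transformation of $\cH$. The substitution $W(h)\mapsto W(e^{-i\xi\cdot(x+tv)}h)$ therefore defines an isometry $U_{x,v}$ of $L^2(\cF^W)$, which commutes with Borel functions of countably many variables. This is the usual shear invariance of the noise. We have $F_{x,v}=U_{x,v}F$, and
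\begin{equation}
\label{E:cov}
U_{x,v}M(x',v')=M(x+x',v+v').
\end{equation}

Second, suppose also that $\mu$ is finite. For a continuous path $\omega$, the function $\be_\omega(t,\xi)=e^{-i\xi\cdot\omega(t)}$ belongs to $\cH$ and has squared norm $f(0)$. By definition, $\int_0^1W(\ud t,\omega(t))=W(\be_\omega)$. Expanding the exponential in chaos and comparing with \eqref{E:chaos}, we obtain the Feynman--Kac formula
\begin{equation}
\label{E:FK}
M(x,v)=\bE\,\cE(\omega),\qquad\cE(\omega)=\exp\Big(\lambda W(\be_\omega)-\frac{\lambda^2}2f(0)\Big),
\end{equation}
where $\omega$ is a Brownian bridge from $x$ to $x+v$. Averages of this kind are Bochner integrals in $L^q(\Omega)$ for every $q<\infty$.

\section{Dimensions two and higher}
\label{S:high}

Here we prove Theorem \ref{T:high}. We assume that $d\geq2$ and that \eqref{E:lines} holds. Separating Wiener chaoses by their spectral types is a classical device in the theory of Gaussian dynamical systems \cite[Chapter 14]{CFS}. The next lemma shows that it applies to the group of translations and shears, and even to a lattice in this group. Let
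\[
\cC=\{(\xi,t\xi):\xi\neq0,\ 0<t<1\}\subset\R^{2d},\qquad\Lambda^*=\frac{2\pi}a\Z^{2d}.
\]

\begin{lemma}
\label{L:cone}
Let $n\geq1$ and $\kappa=(\kappa_1,\kappa_2)\in\R^{2d}$. Unless $n=1$ and $\kappa=0$,
\[
\pi_n(\Theta_n\in\cC+\kappa)=0 .
\]
\end{lemma}

\begin{proof}
Put $b=\xi_2+\dots+\xi_n-\kappa_1$. If $\Theta_n\in\cC+\kappa$, then the exterior product
\[
(\xi_1+b)\wedge\Big(\sum_{j=1}^nt_j\xi_j-\kappa_2\Big)
\]
vanishes. For fixed $\xi_1,\dots,\xi_n$, it is an affine function of $(t_1,\dots,t_n)$. Its zero set is therefore Lebesgue-null, unless it vanishes identically. In that case the coefficient of $t_1$ and the constant term are zero:
\begin{equation}
\label{E:wedge}
b\wedge\xi_1=0,\qquad(\xi_1+b)\wedge\kappa_2=0 .
\end{equation}
It remains to see that \eqref{E:wedge} defines a $\mu^{\otimes n}$-null set. If $n\geq2$, then $b\neq0$ almost everywhere, because $\mu$ has no atoms. If $n=1$ and $\kappa_1\neq0$, then $b\neq0$ as well. In both cases the first equation confines $\xi_1$ to the line $\R b$, which does not depend on $\xi_1$. If $n=1$, $\kappa_1=0$ and $\kappa_2\neq0$, the second equation confines $\xi_1$ to $\R\kappa_2$. We conclude by \eqref{E:lines} and Fubini's theorem.
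\end{proof}

\begin{proposition}
\label{P:span}
Let $F=\sum_{n\geq1}I_n(h_n)$ be admissible, with $h_1\neq0$ $\pi_1$-almost everywhere. Let $(\eta_{x,v})$ be as in Theorem \ref{T:high}. Then the closed linear span of $\{F_{x,v}+\eta_{x,v};x,v\in\Lambda\}$ contains $W(h)$ for every $h\in\cH$.
\end{proposition}

\begin{proof}
The functions $h\in\cH_0$ for which $h/h_1$ is bounded are dense in $\cH_0$, and hence in $\cH$. Fix such an $h$, and a bounded Hermitian Borel version of $h/h_1$. The set
\[
\cC_0=\cC\setminus\bigcup_{\kappa\in\Lambda^*\setminus\{0\}}(\cC+\kappa)
\]
is symmetric, and its translates by $\Lambda^*$ are disjoint. We can thus define a bounded, Hermitian, $\Lambda^*$-periodic Borel function by
\[
m\big((\xi,t\xi)+\kappa\big)=\frac{h(t,\xi)}{h_1(t,\xi)}\quad\mbox{for }(\xi,t\xi)\in\cC_0,\ \kappa\in\Lambda^*,
\]
and $m=0$ elsewhere. By Lemma \ref{L:cone}, almost everywhere we have $\Theta_1\in\cC_0$, and $m(\Theta_n)=0$ for $n\geq2$. Therefore
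\[
F[m]=W(h).
\]
Moreover, $m=0$ Lebesgue-almost everywhere, since $d+1<2d$.

Let $\sigma_0$ be the Haar probability measure of the torus $\R^{2d}/\Lambda^*$, and let $\sigma_1$ be the image of $\sigma_F$ on this torus. Its characters are the functions $e_{x,v}$ with $x,v\in\Lambda$. As in Lemma \ref{L:filter}, there are finite sums $\tau=\sum c_{x,v}e_{x,v}$ with real coefficients which are arbitrarily close to $m$ in $L^2(\sigma_0+\sigma_1)$. For such a sum,
\[
\Big\|\sum c_{x,v}F_{x,v}-W(h)\Big\|_2^2=\|F[\tau-m]\|_2^2\leq\int|\tau-m|^2\ud\sigma_1,
\]
and, since $m=0$ $\sigma_0$-almost everywhere,
\[
\Big\|\sum c_{x,v}\eta_{x,v}\Big\|_2^2\leq C\sum c_{x,v}^2=C\int|\tau-m|^2\ud\sigma_0 .
\]
Both errors can be made as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
By Proposition \ref{P:BC}, $F=M(0,0)-1$ is admissible. Its first kernel is $\lambda e^{-t(1-t)|\xi|^2/2}$, which never vanishes. Proposition \ref{P:span} gives (b), and (a) follows by taking $\eta=0$.
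\end{proof}

\begin{remark}\normalfont
If $Z$ is known everywhere, the reconstruction is explicit. Let $h\in\cH_0$ be smooth, with compact support in $(0,1)\times(\R^d\setminus\{0\})$. With $s=\xi\cdot\xi'/|\xi|^2$, put
\[
m_k(\xi,\xi')=\lambda^{-1}h(s,\xi)\exp\Big(\frac{s(1-s)}2|\xi|^2-k|\xi'-s\xi|^2\Big).
\]
This is the Fourier transform of a real Schwartz function $\phi_k$ on $\R^{2d}$ with integral zero. By Lemmas \ref{L:filter} and \ref{L:cone} and dominated convergence,
\[
W(h)=\lim_{k\to\infty}\int_{\R^{2d}}\phi_k(x,v)M(x,v)\,\ud x\,\ud v\quad\mbox{in }L^2(\Omega).
\]
The filter $\phi_k$ depends on neither $\gamma$ nor $f$.
\end{remark}

\section{The one-dimensional case}
\label{S:one}

We turn to Theorem \ref{T:one}, whose hypotheses are in force throughout this section. In particular, $\mu$ is finite and $\cH=\cH_0$. Also $\mu(\{0\})=0$. Indeed, this number is the limit of the averages of $f$ over $[-T,T]$, and $f\in L^p(\R)$. We write $\cG$ for the $\sigma$-field generated by $Z$. Unless indicated otherwise, constants do not depend on the integer $N\geq2$.

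We start with some standard facts on antisymmetric functions. Let $\nu$ be the standard Gaussian measure on $\R$, and let $(H_j)_{j\geq0}$ be the orthonormal Hermite polynomials in $L^2(\nu)$. They satisfy $\cN H_j=jH_j$, where $\cN=-\partial_y^2+y\partial_y$. Let $\Pi$ be the orthogonal projection onto the span of $H_0,\dots,H_{N-1}$. On the antisymmetric subspace of $L^2(\nu^{\otimes N})$, define
\[
\bH=\sum_{i=1}^N\cN_i-\frac{N(N-1)}2,\qquad\bK=\sum_{i=1}^N(1-\Pi)_i,
\]
where the index $i$ indicates the variable on which an operator acts. A {\em Slater determinant} is a unit vector of the form $\det(\varphi_j(y_i))_{i,j\leq N}$. The Slater determinants made of $N$ distinct Hermite polynomials diagonalize both $\bH$ and $\bK$. If $k$ of the degrees are at least $N$, then $\bK=k$, and $\bH\geq2\sum_{i=0}^{k-1}(i+\frac12)=k^2$. Thus
\begin{equation}
\label{E:HK}
\bH\geq\bK^2,\qquad0\leq\bK\leq N .
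\end{equation}
The kernel of $\bH$ is spanned by $\Psi(y)=(N!)^{-1/2}\det(H_{j-1}(y_i))$, which is a multiple of the Vandermonde determinant.

The density matrix $D$ of an antisymmetric unit vector $\Phi$ is the operator on $L^2(\nu)$ such that $\langle\Phi,\sum_iB_i\Phi\rangle=\tr(DB)$ for all bounded $B$. It satisfies $0\leq D\leq1$ and $\tr D=N$. We write $\langle\cdot\rangle_\Phi$ for $\langle\Phi,\cdot\,\Phi\rangle$, and $\Var_\Phi$ for the variance under $|\Phi|^2\nu^{\otimes N}$. If $\Phi$ is a Slater determinant, then $D$ is the projection onto the span of the $\varphi_j$, and for any bounded complex function $b$,
\begin{equation}
\label{E:Slater}
\Var_\Phi\Big(\sum_ib(y_i)\Big)=\|(1-D)bD\|_{\HS}^2 .
\end{equation}
Here $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. For $\Phi=\Psi$ we have $D=\Pi$.

\bigskip

Next we introduce the paths. Let $Y=(Y_1,\dots,Y_N)$ consist of independent stationary Ornstein--Uhlenbeck processes with generator $-\cN$. For $0\leq t\leq1$, put
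\[
X_i(t)=r(t)Y_i(\theta(t)),\qquad r(t)=\sqrt{\frac{(1+t)(2-t)}3},\qquad\theta(t)=\frac12\log\frac{1+t}{2-t}.
\]
Both $r^2$ and $\theta'=1/(2r^2)$ take values in $[\frac23,\frac34]$. The covariance of $X_i$ is $(1+s)(2-t)/3$ for $s\leq t$. So $X_i$ is the restriction to $[0,1]$ of a Brownian bridge on $[-1,2]$. Given $X_i(0)$ and $X_i(1)$, it is a Brownian bridge between these points. Define the weight
\[
w=e^{\frac{N(N-1)}2(\theta(1)-\theta(0))}\,\Psi\big(Y(\theta(0))\big)\Psi\big(Y(\theta(1))\big).
\]
Since $\bH\Psi=0$, we have $\bE w=1$. On the event $\mathrm{NI}$ that no two of the paths $X_i$ meet, their order is the same at both ends, so $w\geq0$. We set
\[
\bE_N[\Xi]=\bE[w\,1_{\mathrm{NI}}\,\Xi].
\]
If $\Xi$ is bounded and depends only on the path $t\mapsto\sum_i\delta_{X_i(t)}$, then
\begin{equation}
\label{E:KM}
\bE_N[\Xi]=\bE[w\,\Xi].
\end{equation}
This is the argument of Karlin and McGregor \cite{KM}. On the complement of $\mathrm{NI}$, exchange the first two paths that meet, from their meeting time onwards. By the strong Markov property, this involution preserves the law of $X$. It also preserves $\Xi$, and it changes the sign of $w$. The same identity holds for $\Xi$ with values in $L^2(\Omega)$. In particular, $\bE_N$ is the expectation for a probability measure.

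Let $t_j=j/J$ for $0\leq j\leq J$, and put $\theta_j=\theta(t_j)$ and $\delta_j=\theta_{j+1}-\theta_j$. For bounded symmetric real functions $B_0,\dots,B_{J-1}$ on $\R^N$, relation \eqref{E:KM}, the Markov property and the Feynman--Kac formula give
\begin{align}
\label{E:transfer1}
\bE_N\exp\Big(\sum_jB_j(Y(\theta_j))\Big)&=\big\langle\Psi,e^{-\delta_{J-1}\bH}e^{B_{J-1}}\cdots e^{-\delta_0\bH}e^{B_0}\Psi\big\rangle,\\
\label{E:transfer2}
\bE_N\exp\Big(\sum_j\int_{\theta_j}^{\theta_{j+1}}B_j(Y(s))\ud s\Big)&=\big\langle\Psi,e^{-\delta_{J-1}(\bH-B_{J-1})}\cdots e^{-\delta_0(\bH-B_0)}\Psi\big\rangle .
\end{align}
All these operators preserve antisymmetry. In the same way, $\bE_NB(Y(\theta(t)))=\langle B\rangle_\Psi$ for bounded symmetric $B$.

We can now define the objects on which the proof rests:
\[
S=\sum_{i=1}^N\be_{X_i},\qquad\rho_N=\bE_NS,\qquad V=S-\rho_N,\qquad R_N(\lambda)=\log\bE_Ne^{\lambda W(V)}.
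\]
Under $\bE_N$, the $\cH$-valued variable $V$ is bounded and centered. By Lemma \ref{L:var}.(a), $R_N(\lambda)\in L^2(\Omega)$.

\begin{lemma}
\label{L:meas}
The variable $\lambda W(\rho_N)+R_N(\lambda)$ is $\cG$-measurable.
\end{lemma}

\begin{proof}
This variable equals $\log\bE_Ne^{\lambda W(S)}$. We apply \eqref{E:KM}, condition on the endpoints of the paths, which determine $w$, and use \eqref{E:FK}:
\[
e^{-N\lambda^2f(0)/2}\,\bE_Ne^{\lambda W(S)}=\bE\Big[w\prod_{i=1}^N\cE(X_i)\Big]=\bE\Big[w\prod_{i=1}^NM\big(X_i(0),X_i(1)-X_i(0)\big)\Big].
\]
The right-hand side is a Bochner integral of elements of $L^2(\cG)$.
\end{proof}

The next lemma gives the size of the linear term.

\begin{lemma}
\label{L:signal}
Let $\varepsilon>0$, and let $O_N=\{(t,\xi):\xi\neq0,\ |\rho_N(t,\xi)|\geq N^{1/4-\varepsilon}\}$. Then $\pi_1(O_N^c)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $L_n^{(\alpha)}$ be the Laguerre polynomials. The classical identities $\int e^{-iky}H_j^2\,\ud\nu=e^{-k^2/2}L_j^{(0)}(k^2)$ and $\sum_{j<N}L_j^{(0)}=L_{N-1}^{(1)}$ give
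\[
\rho_N(t,\xi)=e^{-z/2}L_{N-1}^{(1)}(z),\qquad z=r(t)^2\xi^2 .
\]
By Fej\'er's formula \cite[Theorem 8.22.1]{Szego}, uniformly for $z$ in compact subsets of $(0,\infty)$,
\[
e^{-z/2}L_n^{(1)}(z)=\pi^{-1/2}z^{-3/4}n^{1/4}\cos\Big(2\sqrt{nz}-\frac{3\pi}4\Big)+O(n^{-1/4}).
\]
Fix $\xi\neq0$, and let $t$ be uniform on $[0,1]$. Then $r(t)$ has a density. By the Riemann--Lebesgue lemma, $2\sqrt{N-1}\,|\xi|\,r(t)$ modulo $2\pi$ converges in law to the uniform distribution. Hence the set $\{t:(t,\xi)\notin O_N\}$ has Lebesgue measure tending to zero. We integrate in $\xi$, recalling that $\mu$ is finite and $\mu(\{0\})=0$.
\end{proof}

The remainder $R_N$ is controlled by two estimates. The first one expresses the rigidity of the time-integrated density of the paths. Its main step is an inequality for perturbations of a Fermi sea, which goes back to \cite{BBHS} and underlies the positive-density Lieb--Thirring bounds of \cite{FLLS}.

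\begin{lemma}
\label{L:rigid}
For all $h\in\cH$,
\[
\log\bE_Ne^{\langle V,h\rangle_\cH}\leq\varepsilon_N\|h\|_\cH^2,\qquad\mbox{where}\quad\varepsilon_N=CN^{-1/(6p)}\log N .
\]
\end{lemma}

\begin{proof}
{\em Step 1. (an operator bound)} Put $c_j=|j-N+\frac12|$. We claim that for any bounded real function $\chi$,
\begin{equation}
\label{E:op}
\bH-\sum_i\chi(y_i)\geq-\tr(\Pi\chi)-\sum_{j\geq0}\frac{\|\chi H_j\|^2}{4c_j}.
\end{equation}
Let $\Phi$ be an antisymmetric unit vector in the form domain of $\bH$, with density matrix $D$. Put $Q=D-\Pi$ and $Q_{jj}=\langle H_j,QH_j\rangle$. We have $QH_j=DH_j$ for $j\geq N$, and $QH_j=-(1-D)H_j$ for $j<N$. Since $0\leq D\leq1$, it follows that $\|QH_j\|^2\leq|Q_{jj}|$ and $(j-N+\frac12)Q_{jj}\geq0$. As $\tr Q=0$,
\[
\langle\bH\rangle_\Phi=\sum_j\Big(j-N+\frac12\Big)Q_{jj}\geq\sum_jc_j\|QH_j\|^2 .
\]
On the other hand,
\[
\Big\langle\sum_i\chi(y_i)\Big\rangle_\Phi-\tr(\Pi\chi)=\sum_j\langle\chi H_j,QH_j\rangle\leq\sum_jc_j\|QH_j\|^2+\sum_j\frac{\|\chi H_j\|^2}{4c_j}.
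\]
Subtracting gives \eqref{E:op}.

\vspace{2mm}

{\em Step 2. (the sum over $j$)} Since $V$ is bounded, we may assume by density that $t\mapsto h_t=h(t,\cdot)$ is continuous in $L^2(\mu)$. The functions
\[
\phi_t(z)=\int e^{-i\xi z}\overline{h_t(\xi)}\mu(\ud\xi),\qquad\chi_t(y)=\frac{\phi_t(r(t)y)}{\theta'(t)}
\]
are then real, bounded and jointly continuous. Fix $t$, and let $q_j$ be the Lebesgue density of $r(t)y$ under the probability measure $H_j^2\nu$. By the uniform bound for Hermite functions \cite[Theorem 8.91.3]{Szego},
\[
\|q_j\|_\infty\leq C\sup_yH_j(y)^2e^{-y^2/2}\leq C(1+j)^{-1/6}.
\]
In the integral $\int\phi_t^2q_j$, we insert the definition of one factor $\phi_t$ and use the Cauchy--Schwarz inequality in $L^2(\mu)$. We then use $2|\phi_t(z)\phi_t(z')|\leq\phi_t(z)^2+\phi_t(z')^2$. This gives
\begin{align*}
\Big(\int\phi_t^2q_j\Big)^2&\leq\|h_t\|_{L^2(\mu)}^2\iint f(z-z')\,(\phi_tq_j)(z)\,(\phi_tq_j)(z')\,\ud z\,\ud z'\\
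&\leq\|h_t\|_{L^2(\mu)}^2\,\big\||f|*q_j\big\|_\infty\int\phi_t^2q_j .
\end{align*}
Since $q_j$ is a probability density, H\"older's inequality shows that $\||f|*q_j\|_\infty\leq\|f\|_{L^p}\|q_j\|_\infty^{1/p}$. Consequently,
\begin{equation}
\label{E:sum}
\sum_j\frac{\|\chi_tH_j\|^2}{4c_j}\leq C\|h_t\|^2_{L^2(\mu)}\sum_j\frac{(1+j)^{-1/(6p)}}{c_j}\leq CN^{-1/(6p)}\log N\,\|h_t\|^2_{L^2(\mu)}.
\end{equation}
For the last inequality, split the sum at $j=N/2$ and $j=2N$.

\vspace{2mm}

{\em Step 3. (integration in time)} We have
\[
\langle S,h\rangle_\cH=\int_0^1\sum_i\chi_t\big(Y_i(\theta(t))\big)\theta'(t)\ud t,\qquad\langle\rho_N,h\rangle_\cH=\int_0^1\tr(\Pi\chi_t)\theta'(t)\ud t .
\]
Apply \eqref{E:transfer2} with $B_j(y)=\sum_i\chi_{t_j}(y_i)$, and bound the norm of each factor by \eqref{E:op} and \eqref{E:sum}. As $J\to\infty$, the left-hand side tends to $\bE_Ne^{\langle S,h\rangle_\cH}$ by bounded convergence, and the logarithm of the bound is a convergent Riemann sum. We obtain $\log\bE_Ne^{\langle S,h\rangle_\cH}\leq\langle\rho_N,h\rangle_\cH+\varepsilon_N\|h\|_\cH^2$.
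\end{proof}

The second estimate bounds the mean of the remainder. It holds at every noise strength because, for a fixed realization of the noise, the evolution preserves Slater determinants.

\begin{lemma}
\label{L:mean}
For every $\lambda\in\R$,
\[
\E R_N(\lambda)\leq4\lambda^2N^{1-\beta/2}\int|\xi|^\beta\mu(\ud\xi)+96\lambda^4f(0)^2 .
\]
\end{lemma}

\begin{proof}
Put $v_N=2N^{1-\beta/2}\int|\xi|^\beta\mu(\ud\xi)$.

\vspace{2mm}

{\em Step 1. (fluctuations in a Slater determinant)} We claim that for every Slater determinant $\Phi$ and every $r\in(0,1]$,
\begin{equation}
\label{E:fluct}
\int\Var_\Phi\Big(\sum_{l=1}^Ne^{-i\xi ry_l}\Big)\mu(\ud\xi)\leq2v_N+16f(0)\langle\bK\rangle_\Phi .
\end{equation}
Let $b$ be the operator of multiplication by $e^{-i\xi ry}$. The relation $yH_j=\sqrt{j+1}H_{j+1}+\sqrt jH_{j-1}$ shows that the commutator $[y,\Pi]$ has trace norm $2\sqrt N$. Differentiating $e^{-iky}\Pi e^{iky}$ in $k$, we see that $[b,\Pi]$ has trace norm at most $2|\xi|\sqrt N$. The operator $(1-\Pi)b\Pi=(1-\Pi)[b,\Pi]$ has norm at most $1$ and rank at most $N$. Hence
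\[
\|(1-\Pi)b\Pi\|_\HS^2\leq\min\big(N,2|\xi|\sqrt N\big)\leq2|\xi|^\beta N^{1-\beta/2}.
\]
The density matrix $D$ of $\Phi$ is a projection of rank $N$, so
\[
\|D-\Pi\|_\HS^2=2N-2\tr(D\Pi)=2\langle\bK\rangle_\Phi .
\]
Finally, $\|(1-D)bD\|_\HS\leq\|(1-\Pi)b\Pi\|_\HS+2\|D-\Pi\|_\HS$. We square this inequality, integrate it, and use \eqref{E:Slater} to get \eqref{E:fluct}.

\vspace{2mm}

{\em Step 2. (discretization)} Let $(\psi_l)$ be an orthonormal basis of the real Hilbert space of Hermitian functions in $L^2(\mu)$. The functions $a_l(z)=\int e^{-i\xi z}\overline{\psi_l(\xi)}\mu(\ud\xi)$ are real and bounded. Let $V^{J,L}$ be the element of $\cH$ which, for $t\in[t_j,t_{j+1})$, equals the projection of $V(t_j,\cdot)$ onto the span of $\psi_1,\dots,\psi_L$. Put $R^{J,L}=\log\bE_Ne^{\lambda W(V^{J,L})}$. The map $t\mapsto V(t,\cdot)$ is continuous in $L^2(\mu)$, so Lemma \ref{L:var}.(a) gives
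\begin{equation}
\label{E:limit}
\E R_N(\lambda)=\lim_{L\to\infty}\lim_{J\to\infty}\E R^{J,L}.
\end{equation}

We have $\lambda W(V^{J,L})=\sum_jB_j(Y(\theta_j))$, where
\[
B_j=\frac\lambda{\sqrt J}\sum_{l=1}^L\zeta_{jl}\big(G_{jl}-\langle G_{jl}\rangle_\Psi\big),\qquad G_{jl}(y)=\sum_{i=1}^Na_l(r(t_j)y_i).
\]
Here the variables $\zeta_{jl}=\sqrt J\,W(1_{[t_j,t_{j+1})}\otimes\psi_l)$ are independent and standard Gaussian. Define $\Phi_0=\Psi$ and
\[
n_j=\|e^{-\delta_j\bH}e^{B_j}\Phi_j\|,\qquad\Phi_{j+1}=n_j^{-1}e^{-\delta_j\bH}e^{B_j}\Phi_j .
\]
By \eqref{E:transfer1} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{E:logn}
R^{J,L}\leq\sum_{j=0}^{J-1}\log n_j .
\end{equation}
Up to scalar factors, $e^{B_j}$ and $e^{-\delta_j\bH}$ are $N$-th tensor powers of bounded injective operators on $L^2(\nu)$. Every $\Phi_j$ is therefore a Slater determinant. Note also that $\Phi_j$ is independent of $B_j$.

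\vspace{2mm}

{\em Step 3. (a single time step)} Write $\Phi,B,\delta$ for $\Phi_j,B_j,\delta_j$, and let $\Phi'=e^B\Phi/\|e^B\Phi\|$. Since $\bH$ and $\bK$ commute, \eqref{E:HK} gives
\[
\log n_j\leq\frac12\log\langle e^{2B}\rangle_\Phi+\frac12\log\langle e^{-2\delta\bK^2}\rangle_{\Phi'} .
\]
By Taylor's formula, the first term is at most $\langle B\rangle_\Phi+\Var_\Phi(B)+C\|B\|_\infty^3$. The second is at most $-\delta\langle\bK^2\rangle_{\Phi'}+\delta^2N^4$. The curve $s\mapsto e^{sB}\Phi/\|e^{sB}\Phi\|$ has speed at most $\|B\|_\infty$, so $\|\Phi'-\Phi\|\leq\|B\|_\infty$, and
\[
\langle\bK^2\rangle_{\Phi'}\geq\langle\bK^2\rangle_\Phi-2N^2\|B\|_\infty\geq\langle\bK\rangle_\Phi^2-2N^2\|B\|_\infty .
\]
We now average over $(\zeta_{jl})_{l\leq L}$, with $\Phi$ fixed. The term $\langle B\rangle_\Phi$ has mean zero. The mean of $\Var_\Phi(B)$ is $\lambda^2J^{-1}\sum_{l\leq L}\Var_\Phi(G_{jl})$, and by Bessel's inequality this sum is at most the left-hand side of \eqref{E:fluct}, with $r=r(t_j)$. Put $k=\langle\bK\rangle_\Phi$. Since $\frac2{3J}\leq\delta\leq\frac1J$, we obtain
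\begin{align*}
\E[\log n_j\,|\,\Phi_j]&\leq\frac1J\Big(2\lambda^2v_N+16\lambda^2f(0)k-\frac23k^2\Big)+C'J^{-3/2}\\
&\leq\frac1J\big(2\lambda^2v_N+96\lambda^4f(0)^2\big)+C'J^{-3/2},
\end{align*}
where $C'$ may depend on $N$ and $L$, but not on $J$ or $j$. Summing over $j$ and using \eqref{E:logn} and \eqref{E:limit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Lemma \ref{L:var}.(b), combined with Lemmas \ref{L:rigid} and \ref{L:mean}, gives
\[
\Var R_N(\lambda)\leq4\lambda^2\varepsilon_N\,\E R_N(2\lambda)\leq CN^{1-\frac\beta2-\frac1{6p}}\log N .
\]
The assumption $\beta>1-\frac1{3p}$ says that the exponent is less than $\frac12$. We can therefore choose $\varepsilon>0$ such that $\overline R_N=R_N(\lambda)-\E R_N(\lambda)$ satisfies
\begin{equation}
\label{E:small}
\|\overline R_N\|_2\leq CN^{1/4-2\varepsilon}.
\end{equation}

By Lemma \ref{L:meas}, $F_N=\lambda W(\rho_N)+\overline R_N$ is a centered element of $L^2(\cG)$. By \eqref{E:cov}, this space is invariant under all the operators $U_{x,v}$. Lemma \ref{L:filter} then shows that $F_N[m]$ is $\cG$-measurable for every bounded Hermitian Borel function $m$.

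Let $h\in\cH$ be a bounded Borel function, and let $O_N$ be the set of Lemma \ref{L:signal}. The map $(t,\xi)\mapsto(\xi,t\xi)$ is injective on $O_N$, so we may define
\[
m_N(\xi,t\xi)=\frac{h(t,\xi)}{\lambda\rho_N(t,\xi)}\quad\mbox{for }(t,\xi)\in O_N,
\]
and $m_N=0$ elsewhere. This function is Hermitian, and $\|m_N\|_\infty\leq CN^{-1/4+\varepsilon}$. We have
\[
F_N[m_N]=W(h1_{O_N})+\overline R_N[m_N].
\]
The first term converges to $W(h)$ in $L^2(\Omega)$, by Lemma \ref{L:signal}. The second has norm at most $CN^{-\varepsilon}$, by Lemma \ref{L:filter} and \eqref{E:small}. Hence $W(h)$ is $\cG$-measurable. Bounded functions are dense in $\cH$, and so $\cG=\cF^W$.
\end{proof}

\section{Zero temperature}
\label{S:zero}

We deduce Theorem \ref{T:zero} from Proposition \ref{P:span}. The first kernel of the action is not explicit, so we have to show that it is non-zero almost everywhere.

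Let $\omega_0=0,\omega_1,\omega_2,\dots$ be a dense sequence in $H_0^1([0,1];\R^d)$, and write $\|\cdot\|$ for the norm of $L^2([0,1];\R^d)$. With $c_0^2=\int|\xi|^2\mu(\ud\xi)$, any two continuous paths satisfy
\begin{equation}
\label{E:Lip}
\|W(\be_\omega)-W(\be_{\omega'})\|_2\leq c_0\|\omega-\omega'\| .
\end{equation}
The essential supremum can therefore be taken along our sequence:
\[
A:=A(0,0)=\sup_j\Big\{\lambda W(\be_{\omega_j})-\frac12\|\dot\omega_j\|^2\Big\}.
\]

\begin{lemma}
\label{L:action}
We have $A\in L^2(\Omega)$, and the first kernel of $A$ is non-zero $\pi_1$-almost everywhere.
\end{lemma}

\begin{proof}
For an integer $k\geq1$, let
\[
\Sigma_k=\sup\{\lambda W(\be_{\omega_j})-\lambda W(\be_{\omega_0}):\|\dot\omega_j\|\leq k\}.
\]
Let $B$ be a standard Brownian motion in $\R^d$. By \eqref{E:Lip}, the Sudakov--Fernique inequality allows us to compare $W(\be_\omega)$ with $c_0\int\omega\cdot\ud B=-c_0\int\dot\omega\cdot B\,\ud t$. This gives $\E\Sigma_k\leq Ck$. The variables in the supremum have variance at most $4\lambda^2f(0)$, so the Borell--TIS inequality yields
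\begin{equation}
\label{E:Borell}
\bP(\Sigma_k\geq Ck+s)\leq e^{-cs^2},\qquad s>0 .
\end{equation}
For both inequalities, see \cite[Chapter 2]{AT}. Since
\[
0\leq A-\lambda W(\be_{\omega_0})\leq\sup_{k\geq1}\Big(\Sigma_k-\frac{(k-1)^2}2\Big),
\]
it follows that $A\in L^2(\Omega)$.

Let $A_n$ be the maximum over $j\leq n$ in the definition of $A$, and let $\omega_n^*$ be the maximizing path of smallest index. Then $A_n\to A$ in $L^2(\Omega)$. Gaussian integration by parts, applied to a maximum of finitely many affine functions, gives
\begin{equation}
\label{E:IBP}
\E[A_nW(h)]=\lambda\,\E\langle\be_{\omega_n^*},h\rangle_\cH,\qquad h\in\cH .
\end{equation}
If $k-1\leq\|\dot\omega_n^*\|\leq k$, comparison with $\omega_0$ shows that $\Sigma_k\geq(k-1)^2/2$. By \eqref{E:Borell},
\[
\sup_n\bP(\|\dot\omega_n^*\|>s)\leq Ce^{-cs^4}.
\]
By the Arzel\`a--Ascoli theorem, the laws of the paths $\omega_n^*$ are tight in $C([0,1];\R^d)$. Let $\omega^*$ be a subsequential limit in law. The same tail bound shows that $\sup_t|\omega^*(t)|$ has exponential moments of all orders. Passing to the limit in \eqref{E:IBP}, we identify the first kernel of $A$ as
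\[
h_1(t,\xi)=\lambda\,\bE\,e^{-i\xi\cdot\omega^*(t)}.
\]
For each $t$, this is a real-analytic function of $\xi$, equal to $\lambda$ at the origin. Its zero set is Lebesgue-null, and hence $\mu$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
The $H^1$ paths from $x$ to $x+v$ are the paths $x+tv+\omega(t)$ with $\omega\in H_0^1$, and $\|v+\dot\omega\|^2=|v|^2+\|\dot\omega\|^2$. Hence, with $F=A-\E A$,
\[
A(x,x+v)+\frac{|v|^2}2-\E A=U_{x,v}F=F_{x,v}.
\]
By Lemma \ref{L:action}, $F$ is admissible and its first kernel is non-zero almost everywhere. Condition \eqref{E:lines} holds because $\mu$ has a density. Proposition \ref{P:span}, with $\eta=0$, shows that every $W(h)$ is measurable with respect to the variables $A(x,y)$, $x,y\in a\Z^d$.
\end{proof}

\appendix

\section{A variance inequality}

Part (b) of the following lemma combines the Gaussian Poincar\'e inequality with the convex duality between sub-Gaussian bounds and entropy inequalities, as in \cite{BG}.

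\begin{lemma}
\label{L:var}
Let $V$ be a bounded, centered, $\cH$-valued random variable on an auxiliary probability space with expectation $\bE$. Put $R_V(\lambda)=\log\bE e^{\lambda W(V)}$.

\noindent
(a) We have $0\leq R_V(\lambda)\in L^2(\Omega)$. If the variables $V_n$ are centered and uniformly bounded, and $V_n\to V$ almost surely, then $R_{V_n}(\lambda)\to R_V(\lambda)$ in $L^2(\Omega)$.

\noindent
(b) Let $\varepsilon>0$. If $\log\bE e^{\langle V,h\rangle_\cH}\leq\varepsilon\|h\|_\cH^2$ for all $h\in\cH$, then
\[
\Var R_V(\lambda)\leq4\lambda^2\varepsilon\,\E R_V(2\lambda).
\]
\end{lemma}

\begin{proof}
(a) The map $h\mapsto e^{\lambda W(h)}\in L^2(\Omega)$ is continuous, and bounded on bounded sets. Hence $\bE e^{\lambda W(V_n)}\to\bE e^{\lambda W(V)}$ in $L^2(\Omega)$. By Jensen's inequality, all these variables are at least $1$. It remains to note that the logarithm is Lipschitz on $[1,\infty)$.

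(b) The finite-dimensional projections of $V$ satisfy the same hypothesis. By (a), we may thus assume that $V$ takes values in $\R^n$. Then $R_V(\lambda)=\varphi(\lambda\zeta)$, where $\zeta$ is a standard Gaussian vector and $\varphi(h)=\log\bE e^{V\cdot h}$. The function $\varphi$ is smooth, Lipschitz and convex, and $0\leq\varphi(h)\leq\varepsilon|h|^2$. For $g,h\in\R^n$, convexity gives
\begin{align*}
\nabla\varphi(g)\cdot h-\varepsilon|h|^2&\leq\nabla\varphi(g)\cdot h-\varphi(h)\leq\nabla\varphi(g)\cdot g-\varphi(g)\\
&\leq\varphi(2g)-2\varphi(g)\leq\varphi(2g).
\end{align*}
Maximizing over $h$, we find $|\nabla\varphi(g)|^2\leq4\varepsilon\varphi(2g)$. By the Gaussian Poincar\'e inequality,
\[
\Var\varphi(\lambda\zeta)\leq\lambda^2\,\E|\nabla\varphi(\lambda\zeta)|^2\leq4\lambda^2\varepsilon\,\E\varphi(2\lambda\zeta).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Adler, R. J. and Taylor, J. E. (2007). {\em Random Fields and Geometry}. Springer, New York.

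\bibitem{AAC} Alberola, E., Aroua, N. and Caro, P. (2026). The initial-to-final inverse problem for the heat operator. Preprint, arXiv:2608.17645.

\bibitem{BBHS} Bach, V., Barbaroux, J.-M., Helffer, B. and Siedentop, H. (1999). On the stability of the relativistic electron-positron field. {\em Comm. Math. Phys.} {\bf 201}, 445--460.

\bibitem{BC} Balan, R. M. and Chen, L. (2018). Parabolic Anderson model with space-time homogeneous Gaussian noise and rough initial condition. {\em J. Theoret. Probab.} {\bf 31}, 2216--2265. (Numbering as in the preprint of June 2016.)

\bibitem{BG} Bobkov, S. G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. {\em J. Funct. Anal.} {\bf 163}, 1--28.

\bibitem{CHL} Caro, P., Helin, T. and Lassas, M. (2019). Inverse scattering for a random potential. {\em Anal. Appl.} {\bf 17}, 513--567.

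\bibitem{CR} Caro, P. and Ruiz, A. (2024). An inverse problem for data-driven prediction in quantum mechanics. {\em J. Math. Phys.} {\bf 65}.

\bibitem{CFS} Cornfeld, I. P., Fomin, S. V. and Sinai, Ya. G. (1982). {\em Ergodic Theory}. Springer, New York.

\bibitem{DV} Dauvergne, D. and Vir\'ag, B. (2024). The directed landscape from Brownian motion. arXiv:2405.00194.

\bibitem{DZ} Dauvergne, D. and Zhang, L. (2021). Disjoint optimizers and the directed landscape. arXiv:2102.00954.

\bibitem{FLLS} Frank, R. L., Lewin, M., Lieb, E. H. and Seiringer, R. (2013). A positive density analogue of the Lieb--Thirring inequality. {\em Duke Math. J.} {\bf 162}, 435--495.

\bibitem{HHNT} Hu, Y., Huang, J., Nualart, D. and Tindel, S. (2015). Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency. {\em Electron. J. Probab.} {\bf 20}, no. 55.

\bibitem{HN} Hu, Y. and Nualart, D. (2009). Stochastic heat equation driven by fractional noise and local time. {\em Probab. Theory Related Fields} {\bf 143}, 285--328.

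\bibitem{Janson} Janson, S. (1997). {\em Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem{KM} Karlin, S. and McGregor, J. (1959). Coincidence probabilities. {\em Pacific J. Math.} {\bf 9}, 1141--1164.

\bibitem{OW} O'Connell, N. and Warren, J. (2016). A multi-layer extension of the stochastic heat equation. {\em Comm. Math. Phys.} {\bf 341}, 1--33.

\bibitem{Szego} Szeg\H{o}, G. (1975). {\em Orthogonal Polynomials}, fourth edition. American Mathematical Society, Providence.

\end{thebibliography}

\end{document}
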